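\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\scalprod}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bk}{{\bf k}}

\begin{document}

\title{Robust stability of sigma delta quantization from one bounded orbit, and finite-time convergence for a class of piecewise affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent High-order sigma delta quantizers are usually declared stable after being run on constant inputs. We determine what this test proves for the standard recursions with a linear rule, of any order and with any finite quantizer. If the input level lies outside an explicit countable set, one bounded orbit forces stability under all small time-varying perturbations of the input and of the circuit. The reason is that the orbit is captured in finite time by a finite union of polytopes which attracts a whole neighborhood. When the steady states are uniformly bounded, stability extends to highly oversampled bandlimited signals whose range avoids a closed countable set of critical levels. Critical levels do occur: we construct a third-order scheme which is stable for every small constant input, yet diverges on almost every small offset sinusoid that changes sign. In contrast, the greedy one-bit scheme of second order is stable for bandlimited signals of any amplitude below full scale, once the oversampling ratio is large.
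\end{abstract}

\section{Introduction}

Sigma delta ($\Sigma\Delta$) quantization replaces a finely sampled signal by a stream of coarse symbols, chosen by a feedback loop so that local averages of the stream follow the signal. The accuracy of the method depends on the state of the loop staying bounded. For the loops of order three and higher that are built in practice, this is seldom proved and is tested instead. Our subject is what the usual test establishes.

\paragraph{Sampling.} Let ${\cal B}_1$ be the space of bounded continuous real functions whose Fourier transforms are supported in $[-1/2,1/2]$. A signal $f\in{\cal B}_1$ is determined by its samples $y_n=f(n/\lambda)$ for any oversampling ratio $\lambda>1$. For large $\lambda$ the samples change slowly, since Bernstein's inequality gives
\begin{equation}\label{bernstein}
|y_n-y_{n-1}|\le \pi\|f\|_\infty/\lambda .
\end{equation}

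\paragraph{Quantization.} The samples are replaced by symbols $q_n$ from a finite alphabet, and $f$ is approximated by $\lambda^{-1}\sum_n q_n\, g(t-n/\lambda)$ for a smooth low-pass kernel $g$. If $y_n-q_n$ is the $m$th difference of a bounded sequence, the error is $O(\lambda^{-m})$ \cite{DD}.

\subsection{Sigma Delta quantization}

The standard $\Sigma\Delta$ recursion of order $m$ passes $y_n-q_n$ through a chain of $m$ integrators:
\[
u^{(1)}_n=u^{(1)}_{n-1}+y_n-q_n,\qquad u^{(j)}_n=u^{(j)}_{n-1}+u^{(j-1)}_n\quad (2\le j\le m).
\]
Thus $y_n-q_n$ is the $m$th difference of $v_n:=u^{(m)}_n$. Let $A$ be the lower triangular matrix with all entries on and below the diagonal equal to one, and let ${\bf 1}=(1,\dots,1)$. With a \emph{linear rule} for choosing the output, the scheme reads
\begin{equation}\label{sd}
q_n=Q\big(\scalprod{\bc}{\bu_{n-1}}+c_0y_n\big),\qquad \bu_n=A\bu_{n-1}+(y_n-q_n){\bf 1}.
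\end{equation}
Throughout, $\bc=(c_1,\dots,c_m)$ satisfies $c_m\neq0$, and $Q$ is a nondecreasing step function with finitely many integer values. Its jump points are the \emph{thresholds}. One-bit and tri-level quantizers are included. The choice $\bc={\bf 1}$, $c_0=1$ is called the \emph{greedy rule}.

The known stability results are of three kinds.
\begin{enumerate}
\item For $m=2$, Y{\i}lmaz \cite{Y} proved that the one-bit rule $\bc=(\gamma,1)$ is stable for arbitrary input sequences, with $\gamma$ chosen in terms of the amplitude. Ward \cite{W} showed that an asymmetric damping of the tri-level version makes the origin globally attracting at zero input. The greedy rule has been analyzed for constant input in \cite{PL,FF}.
\item For general $m$, stability is known for specially designed schemes, such as the nested rules of Daubechies and DeVore \cite{DD} and the long filters of G\"unt\"urk \cite{G}. The problem of treating wider classes of rules when $m\ge3$ is highlighted in \cite{W}.
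\item For a given rule, one can search numerically for a convex invariant set \cite{SGZ}. This may fail even when simulations suggest that the scheme is stable.
\end{enumerate}

\subsection{The constant-input test}

In practice a designer runs the loop on constant inputs $y_n=x$, observes that the state stays bounded, and concludes that it will stay bounded for real signals in a real circuit. Joy, Krahmer and Lupoli \cite{JKL} recently pointed out that this inference had not been justified even at second order. They proved stability for highly oversampled signals for a family of sparse second-order filters, and noted that the greedy second-order rule remained open.

There is good reason for doubt. The linear part of \eqref{sd} is a shear, so nothing contracts and small errors accumulate. The quantizer is discontinuous, so a small error can change an output and move the state by a unit distance. A test also follows just one orbit, which a priori says nothing about its neighbors.

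\paragraph{Dynamical system interpretation.} For a constant input $x$, which we call the \emph{level}, \eqref{sd} is a piecewise affine map of $\R^m$. Since the outputs are integers, the projection $\pi:\R^m\to\T^m=\R^m/\Z^m$ carries it to the skew translation
\begin{equation}\label{skew}
S\omega=A\omega+x{\bf 1}.
\end{equation}
G\"unt\"urk and Thao \cite{GT} used this factor to show that, for stable schemes and irrational $x$, there are invariant sets that tile $\R^m$ with finite multiplicity, up to null sets. They asked how regular these sets are, and how to proceed when the multiplicity exceeds one.

For piecewise \emph{translations} of a trapping region over an ergodic torus rotation, Volk \cite{V} proved that the attractor is reached in finite time. We borrow his idea that minimality of the torus map drives orbits through the interior of the attractor. In our setting no trapping region is given, and we have to build one from a single orbit.

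\section{The main result}

We use the maximum norm on $\R^m$. An output $q$ is \emph{permitted} at $s\in\R$ if $s$ lies in the closure of the interval on which $Q=q$. At a threshold two outputs are permitted, and we speak of a \emph{tie}. An \emph{orbit} is any sequence generated by \eqref{sd} with permitted outputs. With this convention a termwise limit of orbits is an orbit.

An \emph{$\epsilon$-orbit at level $x$} is a sequence $(\bu_n)$ such that
\[
\|\bu_n-A\bu_{n-1}-(x-q_n){\bf 1}\|\le\epsilon,
\]
where $q_n$ is permitted at some point within $\epsilon$ of $\scalprod{\bc}{\bu_{n-1}}+c_0x$. No regularity in $n$ is asked of the errors.

Finally, a level $x$ is \emph{generic} if $c_mx$ is not a rational linear combination of $c_1,\dots,c_m$ and the differences of thresholds. Generic levels are irrational, and all but countably many levels are generic. If $\bc$ and the thresholds are rational, every irrational level is generic.

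\begin{theorem}\label{main}
Let $(\bu_n)_{n\ge0}$ be a bounded orbit of \eqref{sd} at a generic level $x$, and let $\Omega$ be its set of accumulation points. There is an integer $N$ for which the following hold.
\begin{enumerate}
\item[(i)] $\Omega$ is a finite union of $m$-dimensional convex polytopes. Its integer translates cover almost every point of $\R^m$ the same number of times.
\item[(ii)] Every orbit at level $x$ that starts in a certain neighborhood of $\Omega$ lies in $\Omega$ from time $N$ on. In particular, $\bu_n\in\Omega$ for all large $n$.
\item[(iii)] For every $\delta>0$ there is $\epsilon>0$ such that every $\epsilon$-orbit at level $x$ starting within $\epsilon$ of $\Omega$ stays within $\delta$ of $\Omega$ forever, and visits $\Omega$ at least once every $N$ steps.
\item[(iv)] Suppose that all orbits at level $x$ starting from $\bu_0$ are bounded, which is automatic if the given orbit has no tie. Then for some $\epsilon>0$, the $\epsilon$-orbits at level $x$ starting within $\epsilon$ of $\bu_0$ are uniformly bounded.
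\end{enumerate}
\end{theorem}

We comment on the scope of the theorem.
\begin{enumerate}
\item Parts (iii) and (iv) cover every input sequence that stays close to $x$, together with small noise, dither and comparator hysteresis. They also cover small changes in $A$, $\bc$ and $c_0$, such as integrator leakage, because these cause small errors as long as the state is bounded.
\item By (ii), boundedness at a generic level always has a finite certificate, namely a finite union of boxes which $N$ steps of the map send into its own interior. The method of invariant sets is therefore complete at these levels, once non-convex sets are allowed.
\item Some condition on $x$ is needed. Take $m=2$, $Q=\mathrm{sign}$, $\bc=(0,1)$ and $c_0=0$. Away from ties this map is injective and preserves area, which is incompatible with (ii). So it has no bounded orbit at any irrational level. At level $0$, however, $v_n=(-1)^n/4$ gives a bounded orbit without ties.
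\end{enumerate}

\paragraph{Bandlimited input.} Theorem \ref{main} concerns inputs near one level. To let the signal range over an interval, call a state \emph{steady at level $x$} if it lies on a bounded two-sided orbit at that level, and write $\Gamma(x)$ for the set of such states.

\begin{corollary}\label{slow}
Suppose that the sets $\Gamma(x)$ are uniformly bounded for $x$ in an open interval $I$. Then there is a countable set $E\subset I$ of \emph{critical levels}, closed in $I$, with the following property. For every compact interval $J\subset I\setminus E$ there are $\delta,\lambda_J,C>0$ such that $\sup_n\|\bu_n\|\le C$ whenever $f\in{\cal B}_1$ takes values in $J$, $\lambda\ge\lambda_J$, and $\bu_0$ is within $\delta$ of $\Gamma(f(0))$.
\end{corollary}

One might hope that a slow signal can also cross the remaining levels safely. This is false, so the constant-input test is not valid without qualification.

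\begin{theorem}\label{counter}
There is a third-order scheme \eqref{sd} with the greedy rule and a right-continuous quantizer which, started from $\bu_0={\bf 0}$, behaves as follows.
\begin{enumerate}
\item[(i)] For every constant input $|x|\le1/100$, we have $|v_n|\le2$ for all $n$.
\item[(ii)] For $f(t)=\alpha+\beta\cos(2\pi\xi t)$ with $|\alpha|<\beta\le1/200$, the state is unbounded whenever $1,\alpha,\xi/\lambda$ are rationally independent.
\end{enumerate}
\end{theorem}

For irrational $\alpha$ and $\xi\ne0$, part (ii) applies to all but countably many $\lambda$, so more oversampling does not help. The classical second-order schemes have no such defect. The case $\gamma=c_0=1$ below is the greedy rule.

\begin{proposition}\label{second}
Let $m=2$, $Q=\mathrm{sign}$ and $\bc=(\gamma,1)$ with $\gamma>1/2$. For every $\mu<1$ and $R>0$ there are $\lambda_0$ and $C$ such that $\sup_n\|\bu_n\|\le C$ whenever $f\in{\cal B}_1$, $\|f\|_\infty\le\mu$, $\lambda\ge\lambda_0$ and $\|\bu_0\|\le R$.
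\end{proposition}

\paragraph{Dynamics on the attractor.} Theorem \ref{main}(i) answers the regularity question of \cite{GT} for linear rules at generic levels. Our last result addresses their question about higher multiplicity. Call the rule \emph{non-resonant} if, for all $\bk\in\Z^m\setminus\{{\bf 0}\}$, the number $\scalprod{\bc}{\bk}$ is neither zero nor a difference of two thresholds. For any $Q$, almost every $\bc$ is non-resonant.

\begin{theorem}\label{cover}
In Theorem \ref{main}, suppose that $m\ge2$ and that the rule is non-resonant. Let $\bw_0=\bu_0$ and $\bw_n=A\bw_{n-1}+x{\bf 1}$ be the integrator states with the feedback removed. Then there are an integer $d\ge1$ and piecewise affine, $d\Z^m$-periodic maps $\Phi_0,\dots,\Phi_{d-1}$ such that
\[
\bu_n=\Phi_{n\bmod d}(\bw_n)\qquad\text{for all large }n.
\]
\end{theorem}

So an attractor made of several tiles carries no new kind of dynamics. The state is read off from a clock modulo $d$ and a skew translation on a larger torus.

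\section{Proof of Theorem \ref{main}}

In this section all orbits are at the fixed generic level $x$. The proof has two parts.
\begin{enumerate}
\item In Section 3.1 we show that any way of breaking ties can be reproduced by moving the initial state slightly. This is where genericity is used.
\item In Section 3.2 we show that $\Omega$ has interior, and that every orbit in $\Omega$ passes well inside it at bounded intervals. Accumulated errors are absorbed at those times.
\end{enumerate}

\subsection{Ties}

\begin{lemma}\label{ties}
Every orbit has at most $m$ ties. If $\bz_0,\dots,\bz_k$ is an orbit segment, then $\bz_0$ lies in the closure of the open set of states whose first $k$ steps have no tie and produce the same outputs as this segment.
\end{lemma}

\begin{proof}
For $\bw\in\R^m$ let $p_\bw(n)=\scalprod{\bc}{A^n\bw}$. If $w_j$ is the first nonzero coordinate of $\bw$, then for $i\ge j$ the $i$th coordinate of $A^n\bw$ is a polynomial in $n$ with leading term $w_jn^{i-j}/(i-j)!$. Hence $p_\bw$ has leading term $c_mw_jn^{m-j}/(m-j)!$. It follows that $\bw\mapsto p_\bw$ is a linear bijection from $\R^m$ onto the polynomials of degree less than $m$.

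Along an orbit, $\bz_n=A^n\bz_0+x\sum_{i<n}A^i{\bf 1}-\bk_n$ with $\bk_n\in\Z^m$. Therefore
\[
\scalprod{\bc}{\bz_n}+c_0x=P(n)-\scalprod{\bc}{\bk_n},
\]
where $P$ is a polynomial with leading term $c_mxn^m/m!$. Suppose that the left side equals a threshold $\tau_i$ at $m+1$ distinct times $n_0,\dots,n_m$. The $m$th divided difference of $P$ at these times gives
\[
\frac{c_mx}{m!}=\sum_{i=0}^m\beta_i\big(\tau_i+\scalprod{\bc}{\bk_{n_i}}\big),
\]
with rational $\beta_i$ whose sum is zero. This contradicts genericity, and proves the first claim.

Now suppose that the given segment meets a threshold at the times $n_1,\dots,n_l<k$. Since $l\le m$, we can choose $\bw$ with $p_\bw(n_i)=1$ where the segment takes the upper output and $p_\bw(n_i)=-1$ where it takes the lower one. For small $t>0$, the sequence $\bz_n+tA^n\bw$ is an orbit segment with the same outputs and no tie.
\end{proof}

We also need a routine consequence of compactness.

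\begin{lemma}\label{shadow}
Let $K\subset\R^m$ be compact, $k\ge1$ and $\delta>0$. For small enough $\epsilon$, every $\epsilon$-orbit starting within $\epsilon$ of $K$ stays, up to time $k$, within $\delta$ of some orbit starting in $K$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\epsilon\to0$. Along a subsequence their first $k$ outputs are constant and their states converge. The limit is an orbit segment starting in $K$, which is a contradiction.
\end{proof}

\subsection{The limit set as a trapping set}

The coordinates of $S^n\omega$ are polynomials in $n$ of degrees $1,\dots,m$, with leading coefficients $x/1!,\dots,x/m!$. By Weyl's equidistribution theorem \cite{Wy}, every forward orbit of $S$ is dense. By compactness, for each nonempty open set $U\subset\T^m$ there is $N$ such that
\begin{equation}\label{return}
\text{any $N$ consecutive points of an $S$-orbit include a point of $U$.}
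\end{equation}

The set $\Omega$ is compact and nonempty. Taking limits of shifts of the given orbit, we see that
\begin{equation}\label{twosided}
\text{every point of $\Omega$ lies on a two-sided orbit contained in $\Omega$.}
\end{equation}
In particular $\pi(\Omega)=\T^m$. So each fiber $\Omega_\omega=\Omega\cap\pi^{-1}(\omega)$ is finite and nonempty.

\begin{lemma}\label{sheets}
Let $r=\min_\omega|\Omega_\omega|$, and let $\Omega_{\omega^*}=\{\bp_1,\dots,\bp_r\}$ be a fiber of this size. There is $\rho>0$ such that
\[
\Omega_{\omega^*+\bw}=\{\bp_1+\bw,\dots,\bp_r+\bw\}\qquad\text{whenever }\|\bw\|\le2\rho.
\]
\end{lemma}

\begin{proof}
By compactness there is $\rho<1/8$ such that every point of $\Omega$ projecting within $2\rho$ of $\omega^*$ is within $1/4$ of some $\bp_i$. If such a point projects to $\omega^*+\bw$, it must equal $\bp_i+\bw$. This proves one inclusion. The other holds because every fiber has at least $r$ points.
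\end{proof}

Put
\[
U=\omega^*+(-\rho,\rho)^m\subset\T^m,\qquad V=\bigcup_{i=1}^r\big(\bp_i+[-\rho,\rho]^m\big),
\]
and let $N$ be as in \eqref{return}. By Lemma \ref{sheets}, every point of $\Omega$ over $U$ belongs to $V$, and the closed $\rho$-neighborhood of $V$ is contained in $\Omega$.

\begin{proposition}\label{invariant}
Every orbit starting in $\Omega$ remains in $\Omega$, however its ties are broken. Moreover, $\Omega$ is the closure of its interior.
\end{proposition}

\begin{proof}
Let $\bz_0\in\Omega$ and let $\bz_1$ be a permitted successor. By \eqref{return} and \eqref{twosided}, we can extend this step backwards inside $\Omega$ to a segment $\bz_{-k},\dots,\bz_0,\bz_1$ with $0\le k<N$ and $\bz_{-k}\in V$. Then $\bz_{-k}$ is an interior point of $\Omega$. By Lemma \ref{ties}, it is a limit of points from an open set $O\subset\Omega$ whose first $k+1$ steps have no tie and produce the same outputs as the segment.

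If a point of $\Omega$ has no tie, then by \eqref{twosided} its unique successor lies in $\Omega$. So the first $k+1$ images of $O$ lie in $\Omega$. They are open, since each step acts on them by an invertible affine map. The closure of the $k$th image contains $\bz_0$, and the closure of the next contains $\bz_1$. Thus $\bz_0$ is a limit of interior points, and $\bz_1\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{return}, \eqref{twosided} and Proposition \ref{invariant}, $\Omega$ is exactly the set of end points of orbit segments that start in $V$ and have fewer than $N$ steps. Fix one cube of $V$ and one word of outputs. The starting points in that cube for which the word is permitted form a convex polytope, and the end points form an affine image of it. So $\Omega$ is a finite union of convex polytopes. Since it is the closure of its interior, those of lower dimension can be discarded.

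The points of $\Omega$ with a tie project to a null set. For almost every $\omega$, no backward iterate of $\omega$ lies in this set. Choose $k$ with $S^{-k}\omega\in U$. Then $\Omega_\omega$ is the image of the $r$ points of $\Omega_{S^{-k}\omega}$ under a single-valued map, so $|\Omega_\omega|=r$.

(iii) Apply Lemma \ref{shadow} with $K=\Omega$, $k=N$ and tolerance $\min(\delta,\rho)$. An $\epsilon$-orbit starting within $\epsilon$ of $\Omega$ follows, for $N$ steps, an orbit that starts in $\Omega$. That orbit stays in $\Omega$ by Proposition \ref{invariant}, and by \eqref{return} it lies in $V$ at some time in $\{1,\dots,N\}$. At that time the $\epsilon$-orbit is within $\rho$ of $V$, and hence belongs to $\Omega$. We may therefore restart the argument from there, indefinitely.

(ii) An orbit is an $\epsilon$-orbit for every $\epsilon$. If it starts near $\Omega$, it enters $\Omega$ within $N$ steps by (iii), and it stays there by Proposition \ref{invariant}.

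(iv) By Lemma \ref{ties}, at most $2^m$ orbits start at $\bu_0$. By (ii), there is a time $k$ at which each of them lies in its own set of accumulation points. Apply Lemma \ref{shadow} with $K=\{\bu_0\}$ up to time $k$, and then apply (iii) to each of these finitely many sets.
\end{proof}

\section{From constant to bandlimited input}

\subsection{Slowly varying input}

The next lemma is a standard type of argument for slowly varying systems. Its hypothesis concerns a whole neighborhood of states, which is the information that Theorem \ref{main} supplies.

\begin{lemma}\label{recur}
Let $J$ be a compact interval and let $K\subset\R^m\times J$ be compact. Suppose that for every $(\bu_0,x)\in K$ and every orbit from $\bu_0$ at level $x$, some $(\bu_n,x)$ with $n\ge1$ lies in the interior of $K$ relative to $\R^m\times J$. Then there is $\epsilon>0$ such that the orbits with
\[
(\bu_0,y_0)\in K,\qquad y_n\in J,\qquad |y_n-y_{n-1}|\le\epsilon
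\]
are uniformly bounded.
\end{lemma}

\begin{proof}
We claim that for some $k$, every such orbit with $\epsilon=1/k$ has $(\bu_n,y_n)\in K$ for some $1\le n\le k$. Otherwise pick a counterexample for each $k$. A subsequence converges termwise to an orbit with constant input which starts in $K$ and never afterwards meets its relative interior, contrary to the hypothesis. So the orbits return to $K$ at least every $k$ steps. They are uniformly bounded in between because the alphabet is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slow}]
The set $G=\{(\bu,x):x\in I,\ \bu\in\Gamma(x)\}$ is bounded in its first coordinate. It is closed in $\R^m\times I$, since limits of orbits are orbits. Let ${\cal O}$ be the interior of the set of pairs $(\bu,x)$ such that all forward orbits from $\bu$ at level $x$ are bounded. Define $E$ to be the projection of $G\setminus{\cal O}$ to $I$. Then $E$ is closed in $I$.

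We show that $E$ contains no generic level, so that it is countable. Consider a bounded two-sided orbit at a generic level $x$. The set of its accumulation points as $n\to-\infty$ is compact and contains a forward orbit. Hence it contains a set $\Omega$ as in Theorem \ref{main}. The two-sided orbit comes arbitrarily close to $\Omega$ at arbitrarily early times, so by part (ii) it lies entirely in $\Omega$. Orbits at levels near $x$ are $\epsilon$-orbits at level $x$, so part (iii) gives $\Omega\times\{x\}\subset{\cal O}$. Thus $x\notin E$.

Now let $J\subset I\setminus E$ be a compact interval. Let $K$ be the closed $\delta$-neighborhood of $G\cap(\R^m\times J)$ in $\R^m\times J$, with $\delta$ so small that $K\subset{\cal O}$. A constant-input orbit starting in $K$ is bounded, and its accumulation points are steady. It therefore visits the relative interior of $K$. Lemma \ref{recur} and \eqref{bernstein} finish the proof.
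\end{proof}

\subsection{Second-order schemes}

\begin{proof}[Proof of Proposition \ref{second}]
Fix a level $|x|\le\mu$, and write $(u,v)$ for the state. We use the parabolic invariants behind the Lyapunov function in \cite{Z,W},
\[
H_q(u,v)=u^2+(q-x)(2v-u),\qquad q=\pm1.
\]
A direct computation shows that a step with output $q$ preserves $H_q$. Hence the energy $H_{q_{n+1}}(u_n,v_n)$ changes only when the output switches. There are infinitely many switches, because a constant output $q$ would drive $qu_n$ and $qv_n$ to $-\infty$.

Put $\sigma_n=\gamma u_n+v_n+c_0x$, and consider a switch with $q_n=-1$ and $q_{n+1}=1$. Then $\sigma_{n-1}\le0\le\sigma_n$ and $\sigma_n-\sigma_{n-1}=u_n+\gamma(1+x)$, so
\begin{equation}\label{switch}
0\le\sigma_n\le u_n+2\gamma.
\end{equation}
The energy changes by $2(2v_n-u_n)$, and
\[
2v_n-u_n=2\sigma_n-(2\gamma+1)u_n-2c_0x\le(1-2\gamma)u_n+4\gamma+2|c_0|.
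\]
Since $\gamma>1/2$, the energy drops by at least $1$ if $u_n$ exceeds a certain constant. Otherwise \eqref{switch} places the state in a ball $D$ that depends only on $\gamma$ and $c_0$. Also, \eqref{switch} gives $|2v_n-u_n|=O(1+|u_n|)$, so the energy at a switch is bounded below. Switches in the other direction are symmetric.

It follows that every orbit at level $x$ visits $D$ infinitely often. Apply Lemma \ref{recur} with $J=[-\mu,\mu]$ and $K=D'\times J$, where $D'$ is a closed ball containing a neighborhood of $D$ and all states of norm at most $R$. Then use \eqref{bernstein}.
\end{proof}

\subsection{A scheme that passes the test and is unstable}

We now prove Theorem \ref{counter}. Let $m=3$, take the greedy rule, and for a large integer $B$ set
\[
Q(s)=\begin{cases}
-B, & s<-9,\\
\lfloor s\rfloor, & -9\le s<4,\\
6, & 4\le s<7,\\
7, & s\ge7.
\end{cases}
\]
Ties are broken as this formula prescribes. Write the state as $(a_n,b_n,v_n)$, so that $b_n=v_n-v_{n-1}$ and $a_n=b_n-b_{n-1}$. The recursion becomes
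\[
s_n=3v_{n-1}-3v_{n-2}+v_{n-3}+y_n,\qquad q_n=Q(s_n),\qquad v_n=s_n-q_n .
\]
The first step is to show that one use of the output $-B$, from a small state, causes divergence.

\begin{lemma}\label{escape}
If $B$ is large enough, then any orbit with $|y_n|\le1$ that has $\min(a_n,b_n,v_n)\ge B-10$ at some time is unbounded.
\end{lemma}

\begin{proof}
We always have $|a_n-a_{n-1}|\le2B$. Since $s_n=v_n+q_n$, we have $q_n=7$ when $v_n>2B$, and $q_n=-B$ when $v_n<-2B$. Call $n$ a \emph{launch} of sign $\eta=\pm1$ if
\[
\eta v_n>2B,\qquad \eta b_n\ge B^{1.9},\qquad \eta a_n\ge-4B.
\]
Starting from the state in the statement, the output is $7$ for the next $\lfloor B/10\rfloor$ steps. During these steps $a_n\ge B/10$, so they end in a launch. It suffices to show that each launch is followed by another at which $|b_n|$ is larger by at least $B$.

Let time $0$ be a launch, and multiply $a,b,v$ by its sign. Put $\kappa=7$ if the sign is positive and $\kappa=B$ if it is negative. Let $T$ be maximal with $v_0,\dots,v_T>2B$. For $1\le n\le T$ we have
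\[
-2\kappa\le a_n-a_{n-1}\le-\kappa/2 .
\]
So $T$ is finite, and $a_n\ge-M$ for $0\le n\le T+1$, where $M=6B+2\kappa T$. Since $v_{T+1}<v_0$, we have $\sum_{n=1}^{T+1}b_n<0$. One of these terms is negative, and therefore
\begin{equation}\label{long}
B^{1.9}\le b_0\le(T+1)M .
\end{equation}
As $\kappa\le B$, this forces both $T$ and $\kappa T^2/B$ to exceed any given constant once $B$ is large.

The second differences of $b$ on $[0,T]$ are at most $-\kappa/2$, so
\[
b_n\ge\Big(1-\frac nT\Big)b_0+\frac nTb_T+\frac\kappa4n(T-n),\qquad 0\le n\le T.
\]
Sum this over $1\le n\le T$ and add $b_{T+1}\ge b_T-M$. We obtain
\[
0>\frac{T-1}2b_0+\frac{T+3}2b_T+\frac{\kappa(T^3-T)}{24}-M .
\]
By \eqref{long} and the size of $T$, it follows that
\[
-b_T\ge b_0+\frac{\kappa(T^3-T)}{12(T+3)}-5M\ge b_0+7B .
\]
Since $a_n$ decreases on $[0,T]$, we also have $a_T\le(b_T-b_0)/T<0$. Hence $a_{T+2}\le4B$ and $b_{T+2}\le b_T+6B\le-b_0-B$. Finally, $v_{T+2}\le2B+b_{T+2}<-2B$. So $T+2$ is the required launch.
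\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\mu=1/100$ and consider any input with $|y_n|\le\mu$. Call the state \emph{normal} if the last three values of $v$ lie in $[0,1)$. The initial state is normal. From a normal state we have $-3-\mu<s_n<4+\mu$, and if $s_n<4$ the next state is normal again.

Otherwise an \emph{excursion} occurs. Relabel time so that it occurs at $n=4$, and write
\[
v_1=1+\phi_1,\quad v_2=\phi_2,\quad v_3=1+\phi_3,\quad s_4=4+\phi_4 .
\]
Then $\phi_1,\phi_3<0\le\phi_2,\phi_4$, and
\begin{equation}\label{phi4}
y_4=\phi_4-3\phi_3+3\phi_2-\phi_1 .
\end{equation}
So $y_4>0$ and $|\phi_i|\le\mu$ for $i\le4$. Next, $v_4=-2+\phi_4$ and $s_5=-9+\phi_5$, where
\begin{equation}\label{phi5}
\phi_5=3\phi_4-3\phi_3+\phi_2+y_5\in(y_5,4\mu].
\end{equation}
There are two cases.
\begin{enumerate}
\item If $\phi_5\ge0$, then $v_5=\phi_5\in[0,4\mu]$. It follows that $s_6\in(6,8)$, and then that $s_7\in(-3,2)$. On both intervals $Q(s)=\lfloor s\rfloor$, so the state is normal again after step $7$.
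\item If $\phi_5<0$, then $q_5=-B$ and $a_5\ge b_5\ge v_5\ge B-10$. The orbit is unbounded by Lemma \ref{escape}.
\end{enumerate}
The second case requires $y_4>0>y_5$. It cannot occur for constant input, which proves (i).

For (ii), put $\nu=\xi/\lambda$. Since the outputs are integers, $v_n\equiv P(n)+h(\nu n)\pmod1$, where $P$ is a cubic with leading coefficient $\alpha/6$ and $h$ is continuous and $1$-periodic. A nontrivial integer combination of $P(n-3),P(n-2),P(n-1)$ has degree at least one, and its leading coefficient is a nonzero rational multiple of $\alpha$. By Weyl's theorem and rational independence, $(\nu n,P(n-3),P(n-2),P(n-1))$ is dense in $\T^4$. Hence so is $(\nu n,v_{n-3},v_{n-2},v_{n-1})$.

The function $\alpha+\beta\cos2\pi\theta$ takes both signs, and $\nu$ is irrational. So there is a phase $\theta$ at which it is positive, while it is negative at $\theta+\nu$. Call these two values $y_4$ and $y_5$. For small $t>0$, the numbers
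\[
\phi_1=7t-y_4,\quad\phi_2=t,\quad\phi_3=-t,\quad\phi_4=t,\quad\phi_5=7t+y_5
\]
satisfy \eqref{phi4} and \eqref{phi5} and have the strict signs $-,+,-,+,-$. These conditions persist under small changes of $(\theta,\phi_1,\phi_2,\phi_3)$, with $\phi_4,\phi_5$ determined by the two equations. By density, after relabeling time we have $v_i\equiv\phi_i\pmod 1$ for $i=1,2,3$, with numbers $\phi_1,\dots,\phi_5$ of this kind.

Suppose that the orbit is bounded, so that the second case never occurs. Then every value of $v$ lies in $[0,1)$, except for the excursion values. These lie in $[-2,-2+\mu]$, and each is followed by a value in $[0,4\mu]$. Now $v_1$ and $v_3$ have fractional parts in $[1-\mu,1)$, so none of $v_1,v_2,v_3$ is an excursion value. The state is therefore normal and $s_4=4+\phi_4$. This is an excursion with $\phi_5<0$, a contradiction.
\end{proof}

\section{Conclusions and open problems}

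For the standard recursions with a linear rule, a bounded orbit at a generic level is always part of a robust attractor. The constant-input test is therefore sound for small perturbations at all but countably many levels. It can fail when the signal crosses one of the remaining levels, however slowly.

Several questions remain. The tolerance $\epsilon$ in Theorem \ref{main} comes from compactness, and we have no estimate for it in terms of the size of the orbit and the arithmetic of $x$. The scheme in Theorem \ref{counter} has a non-uniform multi-level quantizer, and we do not know whether a one-bit scheme can fail in the same way. We have also not decided when the attractor is a single tile.

Finally, our proof needs the fibers over the torus to be discrete. This fails for the long filters of \cite{G,JKL}, whose rules have infinite memory when written in terms of $v_n$, and for loops containing resonators. Theorem \ref{main}(iii) covers such loops only when they are small perturbations of a scheme \eqref{sd}. It would be valuable to know whether one bounded orbit suffices in general.

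\section{Proof of Theorem \ref{cover}}

We keep the notation of Section 3.2. Over $U$, the set $\Omega$ consists of the $r$ \emph{sheets} $\bp_i+(-\rho,\rho)^m$. The main step is to show that the two branches leaving a tie always merge again.

\begin{lemma}\label{merge}
Let $\omega\in U$ and $S^n\omega\in U$. There is a permutation $\Pi$ of $\{1,\dots,r\}$ such that every $n$-step orbit segment starting in sheet $i$, over a point close enough to $\omega$, ends in sheet $\Pi(i)$.
\end{lemma}

\begin{proof}
Let $O\subset U$ be a small ball around $\omega$ with $S^nO\subset U$, and use the coordinate $\bw$ of Lemma \ref{sheets} on it. A segment starting at $\bp_i+\bw$ can have a tie at step $j+1$ only if $\scalprod{\bc}{A^j\bw}$ takes one of finitely many values. For $0\le j<n$, this defines finitely many hyperplanes. Hyperplanes with different $j$ are not parallel, because $m\ge2$ and $\bw\mapsto p_\bw$ maps onto the polynomials of degree less than $m$.

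Off these hyperplanes the segments are unique, and they define a locally constant map $\Pi$ of $\{1,\dots,r\}$ to itself. It is onto by \eqref{twosided}, so it is a permutation.

Consider a point of $O$ on exactly one hyperplane, with index $j$. Over this point, ties can occur only at step $j+1$. The $r$ segments occupy distinct states at time $j$, since otherwise $\Pi$ would fail to be injective nearby. These states differ by nonzero integer vectors, so by non-resonance at most one of them has a tie. The other $r-1$ segments have no tie at any of the $n$ steps, and $\Pi$ takes the same values on their sheets on both sides of the hyperplane. Being a permutation, it also agrees on the remaining sheet.

The intersections of distinct hyperplanes have codimension at least two and do not disconnect $O$. Hence $\Pi$ is constant off the hyperplanes. By Lemma \ref{ties}, an arbitrary segment starting in $\Omega$ over $O$ is a limit of segments starting off the hyperplanes. So it ends in the sheet prescribed by $\Pi$ as well.
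\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $\bz\in\Omega_\omega$ and $S^n\omega\in U$. All $n$-step segments from $\bz$ end in the same sheet, as we see by extending them backwards in $\Omega$ to a point over $U$ and applying Lemma \ref{merge}. Sort the points of $\Omega_\omega$ by this sheet. By \eqref{twosided} there are exactly $r$ classes, and by Lemma \ref{merge} the classes do not depend on $n$.

Let $X$ be the set of all classes, and let $[\bz]$ be the class of $\bz$. For each $n\ge0$, the sheet reached after $n$ steps identifies the part of $X$ over $S^{-n}U$ with $S^{-n}U\times\{1,\dots,r\}$. By Lemma \ref{merge}, the transition maps between these charts are locally constant. Thus $X$ is an $r$-fold covering space of $\T^m$. Passing to a successor defines a map $\widetilde S:X\to X$, which in charts $n$ and $n-1$ is $(\omega,i)\mapsto(S\omega,i)$. So $\widetilde S$ is a homeomorphism covering $S$.

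Since $\R^m$ is simply connected, $\pi$ has exactly $r$ continuous lifts $\Psi:\R^m\to X$. Integer translations permute these lifts. So does the operation $\Psi\mapsto\widetilde S\circ\Psi\circ L^{-1}$, where $L\bw=A\bw+x{\bf 1}$. With $d=r!$, every lift is therefore $d\Z^m$-periodic, and the operation has order dividing $d$.

Choose $n_0$ with $\bu_{n_0}\in\Omega$, and the lift $\Psi_{n_0}$ with $\Psi_{n_0}(\bw_{n_0})=[\bu_{n_0}]$. Put $\Psi_{n+1}=\widetilde S\circ\Psi_n\circ L^{-1}$. Then $\Psi_n$ depends only on $n\bmod d$, and
\[
[\bu_n]=\Psi_n(\bw_n)\qquad\text{for all } n\ge n_0 .
\]

It remains to recover a state from its class. Given $\zeta\in X$, let $k$ be the least nonnegative integer for which $\widetilde S^{-k}\zeta$ lies over $U$. Then $k<N$, and the class $\widetilde S^{-k}\zeta$ is a single point of $\Omega$. Let $\Xi(\zeta)$ be the state reached from this point in $k$ steps, with ties broken upwards, and set $\Phi_{n\bmod d}=\Xi\circ\Psi_n$. This map is $d\Z^m$-periodic. On each piece of a locally finite polyhedral partition it is a translation by an integer vector. By Lemma \ref{ties} the given orbit has only finitely many ties, so $\bu_n=\Xi([\bu_n])=\Phi_{n\bmod d}(\bw_n)$ for all large $n$.
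\end{proof}

\end{document}
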